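\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{case}{Case}

\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title[List Ramsey numbers of stars]{On list Ramsey numbers of stars and defective list edge colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study edge colourings from lists which contain no large monochromatic star.
Alon, Buci\'c, Kalvari, Kuperwasser and Szab\'o conjectured that the $k$-colour list Ramsey number of $K_{1,r}$ always equals its ordinary Ramsey number, and proved this for $r$ large in terms of $k$.
We prove their conjecture for all $k$ and all $r\geq 3$. The case $r=2$, which is the List Colouring Conjecture for complete graphs, is not settled here.
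We then replace the complete graph by other host graphs.
Let $\chi'_d(G)$ be the least number of colours in an edge colouring of $G$ with all monochromatic degrees at most $d$, and let $\ch'_d(G)$ be its list counterpart.
Aboulker, Aubian and Huang conjectured that $\ch'_d(G)=\chi'_d(G)$.
We confirm this for every $d\geq 4$ and every graph of order $n$ with maximum degree $\Delta\geq (n-2)/3$, where we also determine the common value. This gives a defective list analogue of the Overfull Conjecture.
We further confirm the equality for every $d\geq 2$ and every graph with edge connectivity at least $3\Delta/d$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ramsey number} $R(F,k)$ of a graph $F$ is the least $n$ such that every colouring of the edges of $K_n$ with $k$ colours contains a monochromatic copy of $F$. For stars it has been known since 1973.

\begin{theorem}[Burr and Roberts, \cite{BR}]\label{ThBR}
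For all positive integers $r$ and $k$,
$$R(K_{1,r},k)=\left\{\begin{array}{ll}
(r-1)k+1 & \text{if $r$ and $k$ are both even,}\\
(r-1)k+2 & \text{otherwise.}
\end{array}\right.$$
\end{theorem}

A list variant of this parameter was introduced by Alon, Buci\'c, Kalvari, Kuperwasser and Szab\'o~\cite{ABKKS}.
A \emph{$k$-list assignment} $L$ gives every edge $e$ a set $L(e)$ of $k$ colours, and an \emph{$L$-colouring} selects one colour from each of these sets.
The \emph{list Ramsey number} $R_\ell(F,k)$ is the least $n$ for which $K_n$ has a $k$-list assignment $L$ such that every $L$-colouring contains a monochromatic $F$.
Identical lists show that $R_\ell(F,k)\leq R(F,k)$, and the two numbers can be far apart, for instance for matchings~\cite{ABKKS}. For stars they differ by at most one.

\begin{theorem}[\cite{ABKKS}]\label{ThABKKS}
For all positive integers $r$ and $k$ we have $R_\ell(K_{1,r},k)\geq (r-1)k+1$. Moreover, for every $k$ there is $w(k)$ such that $R_\ell(K_{1,r},k)=R(K_{1,r},k)$ whenever $r\geq w(k)$.
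\end{theorem}

The same paper proposed that there are no exceptions at all.

\begin{conjecture}[\cite{ABKKS}]\label{ConjStars}
For all positive integers $r$ and $k$, $R_\ell(K_{1,r},k)=R(K_{1,r},k)$.
\end{conjecture}

For $r=2$, Conjecture~\ref{ConjStars} amounts to the List Colouring Conjecture for complete graphs. It holds for even $k$ by a theorem of H\"aggkvist and Janssen~\cite{HJ}, and for odd prime $k$ by a theorem of Schauz~\cite{Schauz}. For odd $r$ it follows from Theorem~\ref{ThHSS} below. To the best of our knowledge, it has remained open for even $r$ with $4\leq r<w(k)$ and odd $k$.

The question makes sense for any host graph, and in that generality it has been studied under other names. In this paper graphs are finite and simple, while multigraphs may have parallel edges but no loops. We write $\Delta(G)$ for the maximum degree of $G$ and $e(S)$ for the number of edges with both ends in a vertex set $S$.
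An edge colouring has \emph{defect $d$} if no vertex meets more than $d$ edges of one colour. In a graph, this means that there is no monochromatic $K_{1,d+1}$.
Let $\chi'_d(G)$ be the least number of colours in such a colouring of $G$. Let $\ch'_d(G)$ be the least $k$ such that $G$ has an $L$-colouring with defect $d$ for every $k$-list assignment $L$.

\begin{theorem}[Hilton, Slivnik and Stirling, \cite{HSS}]\label{ThHSS}
If $d$ is even or the multigraph $G$ is bipartite, then $\ch'_d(G)=\chi'_d(G)=\lceil\Delta(G)/d\rceil$.
\end{theorem}

See also~\cite{AEH} for even $d$. For odd $d$ a parity obstruction appears. A colour class has at most $\lfloor d|S|/2\rfloor$ edges inside a set $S$. Hence, setting for $d\geq 2$
$$\rho_d(G)=\max\left\{\left\lceil\frac{\Delta(G)}{d}\right\rceil,\ \max_{\emptyset\neq S\subseteq V(G)}\left\lceil\frac{e(S)}{\lfloor d|S|/2\rfloor}\right\rceil\right\},$$
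we have
\begin{equation}\label{Chain}
\rho_d(G)\leq\chi'_d(G)\leq\ch'_d(G).
\end{equation}
Aboulker, Aubian and Huang~\cite{AAH} extended the theorems of Vizing and Shannon to $\chi'_d$, and posed the following generalisation of the List Colouring Conjecture.

\begin{conjecture}[\cite{AAH}]\label{ConjDefect}
For every odd $d$ and every multigraph $G$, $\ch'_d(G)=\chi'_d(G)$.
\end{conjecture}

In the next section we prove Conjecture~\ref{ConjStars} for all $r\geq 3$ and all $k$, see Theorem~\ref{ThStars}. The proof is short and rests only on Galvin's theorem. It gives nothing new for $r=2$.
The rest of the paper concerns Conjecture~\ref{ConjDefect}. Section~\ref{SecModulo} provides a sufficient condition for equality throughout~(\ref{Chain}), based on orientations modulo $k$. In Section~\ref{SecConnected} we apply it to graphs with edge connectivity at least $3\Delta(G)/d$, which for $d\geq 3$ include all connected vertex-transitive graphs.
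In Section~\ref{SecDense} we prove that equality holds in~(\ref{Chain}) for every $d\geq 4$ and every graph of order $n$ with $\Delta(G)\geq (n-2)/3$, with no assumption on its connectivity or minimum degree. For $d=1$ and $\Delta(G)>n/3$, the analogous statement would combine the List Colouring Conjecture with the Overfull Conjecture of Chetwynd and Hilton~\cite{CH}. The last section discusses the cases we leave open.

\section{List Ramsey numbers of stars}

We shall need the following classical result.

\begin{theorem}[Galvin's theorem, \cite{Galvin}]\label{ThGalvin}
Every bipartite multigraph with maximum degree at most $k$ has a proper $L$-colouring for each $k$-list assignment $L$.
\end{theorem}

Given an orientation of a multigraph, we write $\deg^+(v)$ and $\deg^-(v)$ for the out-degree and the in-degree of $v$. The orientation is \emph{balanced} if both are at most $\lceil\deg(v)/2\rceil$ for every $v$. Every multigraph has a balanced orientation: join a new vertex to all vertices of odd degree, follow an Euler tour in each component, and delete the new vertex.

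Vertex splitting has been combined with Galvin's theorem in~\cite{HSS}, and by P\k{e}ka{\l}a and Przyby{\l}o~\cite{PP}, who applied it along an Euler orientation to majority edge colourings. The next lemma is that argument for an arbitrary orientation. Its counterpart without lists appears in the work of Thomassen~\cite{Thomassen} and Hasanvand~\cite{Has2} on factorisations.

\begin{lemma}\label{LemSplit}
If a multigraph $G$ has an orientation such that
\begin{equation}\label{Ceilings}
\left\lceil\frac{\deg^+(v)}{k}\right\rceil+\left\lceil\frac{\deg^-(v)}{k}\right\rceil\leq d
\end{equation}
for every vertex $v$, then $\ch'_d(G)\leq k$.
\end{lemma}

\begin{proof}
Divide the edges leaving each vertex $v$ into $\lceil\deg^+(v)/k\rceil$ \emph{out-groups}, and the edges entering $v$ into $\lceil\deg^-(v)/k\rceil$ \emph{in-groups}, every group having at most $k$ edges. Each edge of $G$ lies in exactly one out-group and exactly one in-group. Regard it as an edge joining these two groups. This defines a bipartite multigraph with edge set $E(G)$ and maximum degree at most $k$.

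Let $L$ be a $k$-list assignment of $G$. By Theorem~\ref{ThGalvin}, there is an $L$-colouring in which no colour is repeated within a group. By~(\ref{Ceilings}), the edges at each vertex form at most $d$ groups, so this colouring has defect $d$.
\end{proof}

If $d$ is even and $\Delta(G)\leq dk$, then any balanced orientation satisfies~(\ref{Ceilings}). If $d$ and $k$ are odd and $\deg(v)=dk$, a balanced orientation wastes one group at $v$, unless $k=1$. We therefore unbalance the orientation on purpose, by $k$ at every vertex.

\begin{theorem}\label{ThStars}
For all integers $r\geq 3$ and $k\geq 1$,
$$R_\ell(K_{1,r},k)=R(K_{1,r},k)=\left\{\begin{array}{ll}
(r-1)k+1 & \text{if $r$ and $k$ are both even,}\\
(r-1)k+2 & \text{otherwise.}
\end{array}\right.$$
\end{theorem}

\begin{proof}
Set $d=r-1\geq 2$. Let $n=dk$ if $r$ and $k$ are both even, and $n=dk+1$ otherwise. By Theorem~\ref{ThBR}, $R_\ell(K_{1,r},k)\leq R(K_{1,r},k)=n+1$. It remains to show that $\ch'_d(K_n)\leq k$, and by Lemma~\ref{LemSplit} it suffices to orient $K_n$ so that~(\ref{Ceilings}) holds.

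\begin{case}
$d$ is even. All degrees equal $dk$, so in a balanced orientation both terms on the left of~(\ref{Ceilings}) equal $d/2$.
\end{case}

\begin{case}
$d$ is odd, and hence $d\geq 3$. Then $n$ is even, whatever the parity of $k$, and $m:=n/2\geq k$. Name the vertices $x_i,y_i$, where $i\in\mathbb{Z}_m$, and orient the edge $x_iy_{i+j}$ from $x_i$ to $y_{i+j}$ for all $i\in\mathbb{Z}_m$ and $j\in\{0,\ldots,k-1\}$. The remaining edges form a regular graph of degree $n-1-k\leq (d-1)k$, to which we give a balanced orientation. As $d-1$ is even, we obtain
$$\deg^+(x_i),\,\deg^-(y_i)\leq\frac{d+1}{2}\,k,\qquad \deg^-(x_i),\,\deg^+(y_i)\leq\frac{d-1}{2}\,k,$$
and~(\ref{Ceilings}) follows.
\end{case}
\end{proof}

\section{Orientations modulo $k$\label{SecModulo}}

In a general host graph there is no explicit construction to replace the one above, and we shall use orientations with prescribed residues instead.
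Fix an integer $k\geq 2$. Given a multigraph $F$ and a function $p:V(F)\to\mathbb{Z}_k$, a \emph{$p$-orientation} of $F$ is an orientation with $\deg^+(v)\equiv p(v)\pmod k$ for every vertex $v$. We call $F$ \emph{$k$-flexible} if it has a $p$-orientation for every $p$ satisfying the necessary condition $\sum_{v}p(v)\equiv|E(F)|\pmod k$.

A single vertex is $k$-flexible. So is a pair of vertices joined by at least $k-1$ parallel edges, since the out-degree of one of them can take every residue. Further examples come from the work of Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ} and of Hasanvand~\cite{Has1}. We quote their results in the form given in~\cite[Lemma~3.1]{Has2}.

\begin{theorem}[\cite{LTWZ,Has1}]\label{ThFlexible}
Let $k\geq 2$. A multigraph is $k$-flexible if it is $(3k-3)$-edge-connected, or if it has $2k-2$ edge-disjoint spanning trees.
\end{theorem}

A partition $\mathcal{P}$ of $V(F)$ is \emph{$k$-flexible} if each of its parts induces a $k$-flexible multigraph. We denote by $F/\mathcal{P}$ the multigraph obtained by deleting the edges inside the parts and identifying each part to a single vertex. The following contraction principle is standard, in the spirit of Catlin's reduction method~\cite{Catlin}.

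\begin{observation}\label{ObsContract}
Let $\mathcal{P}$ be a $k$-flexible partition of $V(F)$, and let $p:V(F)\to\mathbb{Z}_k$. Every orientation of $F/\mathcal{P}$ such that
\begin{equation}\label{PartCondition}
e(P)+\deg^+(P)\equiv\sum_{v\in P}p(v)\pmod k\qquad\text{for all }P\in\mathcal{P}
\end{equation}
extends to a $p$-orientation of $F$. Moreover, if $F/\mathcal{P}$ is $k$-flexible, then so is $F$.
\end{observation}

\begin{proof}
Let $o(v)$ be the number of edges between different parts which have tail $v$. By~(\ref{PartCondition}), the values of $p-o$ on a part $P$ sum to $e(P)$ modulo $k$. Hence $F[P]$ has a $(p-o)$-orientation. These orientations together give the required extension.

Suppose now that $F/\mathcal{P}$ is $k$-flexible and $\sum_v p(v)\equiv|E(F)|\pmod k$. The function $q(P)=\sum_{v\in P}p(v)-e(P)$ sums to $|E(F/\mathcal{P})|$ modulo $k$. Thus $F/\mathcal{P}$ has a $q$-orientation, and this orientation satisfies~(\ref{PartCondition}).
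\end{proof}

Let $d\geq 3$ be odd, and let $G=(V,E)$ be a multigraph with $\rho_d(G)\leq k$. We define its \emph{completion} $\widehat{G}$ by adding a new vertex $z$ and joining each $v\in V$ to $z$ by $dk-\deg_G(v)$ parallel edges. Every vertex of $V$ then has degree $dk$. The number of edges of $\widehat{G}$ leaving a set $S\subseteq V$ is therefore
\begin{equation}\label{Sigma}
\sigma(S):=dk|S|-2e(S).
\end{equation}
If $|S|$ is odd, then $\rho_d(G)\leq k$ gives $2e(S)\leq k(d|S|-1)$. Consequently,
\begin{equation}\label{OddCuts}
\sigma(S)\geq k\qquad\text{for every $S\subseteq V$ of odd size.}
\end{equation}
In a partition of $V(\widehat{G})$, we call a part \emph{odd} if it has odd size and does not contain $z$. The next lemma shows that~(\ref{OddCuts}) is all we need when there are few odd parts.

\begin{lemma}\label{LemTwoOdd}
Let $d\geq 3$ be odd, let $k\geq 2$, and let $G$ be a multigraph with $\rho_d(G)\leq k$. If $V(\widehat{G})$ has a $k$-flexible partition with at most two odd parts, then $\ch'_d(G)\leq k$.
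\end{lemma}

\begin{proof}
Let $\mathcal{P}$ be such a partition, let $Z$ be the part containing $z$, and set $Q=\widehat{G}/\mathcal{P}$. Every part $P\neq Z$ has degree $\sigma(P)$ in $Q$. Since $d$ is odd, (\ref{Sigma}) yields
\begin{equation}\label{Parity}
\sigma(P)\equiv k|P|\pmod 2.
\end{equation}

We first orient $Q$. If there are two odd parts, call them the \emph{terminals}. If there is exactly one, let the terminals be this part and $Z$. In either situation, consider an edge cut of $Q$ separating the terminals. The side of the cut which avoids $Z$ contains exactly one odd part, so the union of its parts is a subset of $V$ of odd size. By~(\ref{OddCuts}), the cut has at least $k$ edges. Menger's theorem thus provides $k$ edge-disjoint paths between the terminals, and we direct all of them from the first terminal to the second. If there is no odd part, we choose no paths.

Delete the edges of the chosen paths from $Q$. Each odd part loses exactly $k$ edges, and every other part $P\neq Z$ loses an even number of edges. By~(\ref{Parity}), all vertices of $Q$ other than $Z$ now have even degree, and hence so does $Z$. We orient the remaining edges along Euler tours. In the resulting orientation of $Q$, every part $P\neq Z$ satisfies
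$$\deg^+(P)-\deg^-(P)=\eta_P k,$$
where $\eta_P=\pm1$ if $P$ is odd and $\eta_P=0$ otherwise. As $\deg^+(P)+\deg^-(P)=\sigma(P)$, it follows from~(\ref{Sigma}) that
$$2\bigl(e(P)+\deg^+(P)\bigr)=dk|P|-\sigma(P)+2\deg^+(P)=k\bigl(d|P|+\eta_P\bigr).$$
The number $d|P|+\eta_P$ is even, and therefore
\begin{equation}\label{Divisible}
e(P)+\deg^+(P)\equiv 0\pmod k\qquad\text{for every }P\in\mathcal{P}\smallsetminus\{Z\}.
\end{equation}

Define $p(v)=0$ for $v\in V$ and $p(z)\equiv|E(\widehat{G})|\pmod k$. By~(\ref{Divisible}), condition~(\ref{PartCondition}) holds in $\widehat{G}$ for all parts other than $Z$. It holds for $Z$ as well, because the left-hand sides of~(\ref{PartCondition}) sum to $|E(\widehat{G})|$. By Observation~\ref{ObsContract}, $\widehat{G}$ has a $p$-orientation.

In this orientation, every $v\in V$ has degree $dk$ and out-degree divisible by $k$. Its in-degree is then divisible by $k$ too, so~(\ref{Ceilings}) holds at $v$ with equality. Deleting $z$ increases neither term of~(\ref{Ceilings}), and Lemma~\ref{LemSplit} completes the proof.
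\end{proof}

\section{Host graphs with large edge connectivity\label{SecConnected}}

The simplest application of Lemma~\ref{LemTwoOdd} uses a partition into two parts. The resulting theorem is a list relative of the factorisation results in~\cite{Has2,Thomassen}.

\begin{theorem}\label{ThConnected}
Let $d\geq 2$, let $G$ be a multigraph with at least one edge, and set $k=\rho_d(G)$. If $G$ is $(3k-3)$-edge-connected, then $\ch'_d(G)=\chi'_d(G)=k$.
\end{theorem}

\begin{proof}
By~(\ref{Chain}), we only have to prove that $\ch'_d(G)\leq k$. If $k=1$, then $\Delta(G)\leq d$ and every colouring has defect $d$. If $d$ is even, we apply Theorem~\ref{ThHSS}. Otherwise, by Theorem~\ref{ThFlexible}, the partition $\{V(G),\{z\}\}$ of $V(\widehat{G})$ is $k$-flexible. It has at most one odd part, so Lemma~\ref{LemTwoOdd} applies.
\end{proof}

A graph $G$ with maximum degree $\Delta$ has a proper edge colouring with $\Delta+1$ colours, by Vizing's theorem~\cite{Vizing}. Merging its colours in groups of at most $d$ gives
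\begin{equation}\label{VizingBound}
\rho_d(G)\leq\chi'_d(G)\leq\left\lceil\frac{\Delta+1}{d}\right\rceil=\left\lfloor\frac{\Delta}{d}\right\rfloor+1.
\end{equation}
This allows us to state the hypothesis in terms of $\Delta$ alone.

\begin{corollary}\label{CorConnected}
Let $d\geq 2$. If a graph $G$ with maximum degree $\Delta\geq 1$ has edge connectivity at least $3\Delta/d$, then $\ch'_d(G)=\chi'_d(G)=\rho_d(G)$. In particular, these equalities hold for every connected vertex-transitive graph with at least one edge and every $d\geq 2$.
\end{corollary}

\begin{proof}
By~(\ref{VizingBound}), $3\rho_d(G)-3\leq 3\Delta/d$, so the first statement follows from Theorem~\ref{ThConnected}. By a theorem of Mader~\cite{Mader}, a connected vertex-transitive graph of degree $\Delta$ is $\Delta$-edge-connected. This gives the second statement for $d\geq 3$, and the case $d=2$ is covered by Theorem~\ref{ThHSS}.
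\end{proof}

\section{Host graphs with large maximum degree\label{SecDense}}

A graph with large maximum degree may have small edge cuts and many vertices of low degree. We shall show that for $d\geq 5$ its completion nevertheless splits into very few flexible parts. We use a well-known consequence of the tree packing theorem of Nash-Williams~\cite{NW} and Tutte~\cite{Tutte}. That theorem states that a multigraph has $m$ edge-disjoint spanning trees if and only if, for every $q$, each partition of its vertices into $q$ parts is crossed by at least $m(q-1)$ edges.

\begin{observation}\label{ObsTrees}
Let $m\geq 1$. If a multigraph on $t\geq 2$ vertices has at least $m(t-1)$ edges, then some set of at least two of its vertices induces a multigraph with $m$ edge-disjoint spanning trees.
\end{observation}

\begin{proof}
Let $X$ be a minimal set with $|X|\geq 2$ and $e(X)\geq m(|X|-1)$. Every nonempty proper subset $Y$ of $X$ satisfies $e(Y)\leq m(|Y|-1)$. Hence a partition of $X$ into $q\geq 2$ parts is crossed by at least $m(|X|-1)-m(|X|-q)=m(q-1)$ edges.
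\end{proof}

With $d$, $k$ and $G$ fixed, we call a nonempty set $S\subseteq V(G)$ \emph{saturated} if $\sigma(S)<5k$, where $\sigma$ is defined by~(\ref{Sigma}).

\begin{theorem}\label{ThSaturated}
Let $d\geq 5$ be odd, let $k\geq 2$, and let $G$ be a multigraph with $\rho_d(G)\leq k$. If $G$ does not have three pairwise disjoint saturated sets, then $\ch'_d(G)\leq k$.
\end{theorem}

\begin{proof}
The partition of $V(\widehat{G})$ into singletons is $k$-flexible. Choose a $k$-flexible partition $\mathcal{P}$ with as few parts as possible. Let $Z$ be the part containing $z$, and set $Q=\widehat{G}/\mathcal{P}$.

No set of two or more vertices of $Q$ induces a $k$-flexible multigraph. Indeed, by Observation~\ref{ObsContract}, the union of the corresponding parts would induce a $k$-flexible subgraph of $\widehat{G}$, and we could merge them. This has two consequences:
\begin{itemize}
\item[(a)] any two vertices of $Q$ are joined by at most $k-2$ edges;
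\item[(b)] any $t\geq 1$ vertices of $Q$ span at most $(2k-2)(t-1)$ edges.
\end{itemize}
The first holds because $k-1$ or more parallel edges form a $k$-flexible multigraph. The second follows from Observation~\ref{ObsTrees} and Theorem~\ref{ThFlexible}.

Call a part \emph{exceptional} if it is $Z$ or it is saturated, and \emph{ordinary} otherwise. There are at most three exceptional parts, and every ordinary part has degree at least $5k$ in $Q$. We claim that there are no ordinary parts.

Suppose there are $s\geq 1$ of them. Let $a$ be the number of edges of $Q$ joining two ordinary parts, and let $b$ be the number of edges joining an ordinary part to an exceptional one. Applying~(b) to the ordinary parts and then to all of $Q$, which has at most $s+3$ vertices, we obtain
$$a\leq(2k-2)(s-1),\qquad a+b\leq(2k-2)(s+2).$$
Summing the degrees of the ordinary parts now gives
$$5ks\leq 2a+b\leq(2k-2)(2s+1)<k(4s+2).$$
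Thus $s=1$. But then all edges at the unique ordinary part lead to exceptional parts, and~(a) yields $5k\leq b\leq 3(k-2)$, a contradiction.

Hence $\mathcal{P}$ has at most two parts other than $Z$, and Lemma~\ref{LemTwoOdd} shows that $\ch'_d(G)\leq k$.
\end{proof}

In a simple graph saturated sets are large, which leads to the result announced in the introduction.

\begin{theorem}\label{ThDense}
Let $d\geq 4$, and let $G$ be a graph of order $n$ with maximum degree $\Delta\geq\max\{1,(n-2)/3\}$. Then
$$\ch'_d(G)=\chi'_d(G)=\rho_d(G).$$
The common value is $\Delta/d+1$ if $d$ is odd, $d$ divides $\Delta$, and some set $S$ of odd size satisfies
\begin{equation}\label{Overfull}
e(S)>\frac{\Delta}{d}\cdot\frac{d|S|-1}{2}.
\end{equation}
In all other cases it is $\lceil\Delta/d\rceil$.
\end{theorem}

\begin{proof}
Set $k=\rho_d(G)$, so that $dk\geq\Delta$. As in the proof of Theorem~\ref{ThConnected}, in proving the equalities we may assume that $k\geq 2$ and that $d$ is odd, hence $d\geq 5$. If $1\leq|S|\leq dk$, then, since $G$ is simple,
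$$\sigma(S)\geq dk|S|-|S|(|S|-1)=|S|\,(dk+1-|S|)\geq dk\geq 5k.$$
Every saturated set therefore has at least $dk+1\geq\Delta+1$ vertices. As $n\leq 3\Delta+2$, there cannot be three pairwise disjoint saturated sets. Theorem~\ref{ThSaturated} gives $\ch'_d(G)\leq k$, and the equalities follow from~(\ref{Chain}).

It remains to evaluate $k$. If $d$ does not divide $\Delta$, then $k=\lceil\Delta/d\rceil$ by~(\ref{VizingBound}). If $d$ divides $\Delta$, then $k\in\{\Delta/d,\Delta/d+1\}$, again by~(\ref{VizingBound}). The larger value occurs exactly when $e(S)>(\Delta/d)\lfloor d|S|/2\rfloor$ for some $S$. Since $e(S)\leq\Delta|S|/2$, this requires $d|S|$ to be odd, in which case it is inequality~(\ref{Overfull}).
\end{proof}

For $d=1$, inequality~(\ref{Overfull}) is the usual definition of an overfull subgraph.

\section{Concluding remarks}

In view of Theorem~\ref{ThStars} and~\cite{HJ}, and since the case $r=1$ is trivial, Conjecture~\ref{ConjStars} is now equivalent to the statement that $\ch'_1(K_{k+1})=k$ for every odd $k$. Our approach cannot reach this case. For $d=1$, inequality~(\ref{Ceilings}) forces every vertex to be a source or a sink, so Lemma~\ref{LemSplit} applies only to bipartite multigraphs.

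The threshold $(n-2)/3$ in Theorem~\ref{ThDense} comes from the limit of two odd parts in Lemma~\ref{LemTwoOdd}, and with three odd parts the proof of that lemma breaks down. Suppose, for example, that $k=3$ and $Q=K_4$, where all three parts other than $Z$ are odd. Condition~(\ref{Divisible}) would then force each of these parts to be a source or a sink of $Q$, which is impossible in a triangle. Further progress on Conjecture~\ref{ConjDefect} thus seems to need an argument which uses the lists themselves, whereas all our orientations are chosen independently of them.

Finally, the conclusion of Theorem~\ref{ThDense} holds for $d=2$ by Theorem~\ref{ThHSS}, so $d=3$ is the only defect greater than $1$ which is missing. For this value the counting in the proof of Theorem~\ref{ThSaturated} fails, because degrees of $3k$ do not force a subgraph with $2k-2$ edge-disjoint spanning trees. Corollary~\ref{CorConnected} covers $\Delta$-edge-connected graphs for $d=3$, and we expect the following to be true.

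\begin{conjecture}\label{ConjThree}
Every graph $G$ of order $n$ with $\Delta(G)\geq\max\{1,(n-2)/3\}$ satisfies $\ch'_3(G)=\rho_3(G)$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AAH} P. Aboulker, G. Aubian, C.-C. Huang, \emph{Vizing's and Shannon's theorems for defective edge colouring}, Electron. J. Combin. 29(4) (2022), P4.1.

\bibitem{ABKKS} N. Alon, M. Buci\'c, T. Kalvari, E. Kuperwasser, T. Szab\'o, \emph{List Ramsey numbers}, J. Graph Theory 96 (2021), 109--128.

\bibitem{AEH} O. Amini, L. Esperet, J. van den Heuvel, \emph{Frugal colouring of graphs}, arXiv:0705.0422.

\bibitem{BR} S.A. Burr, J.A. Roberts, \emph{On Ramsey numbers for stars}, Utilitas Math. 4 (1973), 217--220.

\bibitem{Catlin} P.A. Catlin, \emph{A reduction method to find spanning Eulerian subgraphs}, J. Graph Theory 12 (1988), 29--44.

\bibitem{CH} A.G. Chetwynd, A.J.W. Hilton, \emph{Star multigraphs with three vertices of maximum degree}, Math. Proc. Cambridge Philos. Soc. 100 (1986), 303--317.

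\bibitem{Galvin} F. Galvin, \emph{The list chromatic index of a bipartite multigraph}, J. Combin. Theory Ser. B 63 (1995), 153--158.

\bibitem{HJ} R. H\"aggkvist, J. Janssen, \emph{New bounds on the list-chromatic index of the complete graph and other simple graphs}, Combin. Probab. Comput. 6 (1997), 295--313.

\bibitem{Has1} M. Hasanvand, \emph{Modulo orientations with bounded out-degrees}, arXiv:1702.07039.

\bibitem{Has2} M. Hasanvand, \emph{Equitable factorizations of edge-connected graphs}, arXiv:1906.04325.

\bibitem{HSS} A.J.W. Hilton, T. Slivnik, D.S.G. Stirling, \emph{Aspects of edge list-colourings}, Discrete Math. 231 (2001), 253--264.

\bibitem{LTWZ} L.M. Lov\'asz, C. Thomassen, Y. Wu, C.-Q. Zhang, \emph{Nowhere-zero $3$-flows and modulo $k$-orientations}, J. Combin. Theory Ser. B 103 (2013), 587--598.

\bibitem{Mader} W. Mader, \emph{Minimale $n$-fach kantenzusammenh\"angende Graphen}, Math. Ann. 191 (1971), 21--28.

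\bibitem{NW} C.St.J.A. Nash-Williams, \emph{Edge-disjoint spanning trees of finite graphs}, J. London Math. Soc. 36 (1961), 445--450.

\bibitem{PP} P. P\k{e}ka{\l}a, J. Przyby{\l}o, \emph{On list extensions of the majority edge colourings}, arXiv preprint, 2025.

\bibitem{Schauz} U. Schauz, \emph{Proof of the list edge coloring conjecture for complete graphs of prime degree}, Electron. J. Combin. 21(3) (2014), P3.43.

\bibitem{Thomassen} C. Thomassen, \emph{Factorizing regular graphs}, J. Combin. Theory Ser. B 141 (2020), 343--351.

\bibitem{Tutte} W.T. Tutte, \emph{On the problem of decomposing a graph into $n$ connected factors}, J. London Math. Soc. 36 (1961), 221--230.

\bibitem{Vizing} V.G. Vizing, \emph{On an estimate of the chromatic class of a $p$-graph}, Diskret. Analiz 3 (1964), 25--30.

\end{thebibliography}

\end{document}
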